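\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Remarks}[Lemma]{Remarks}
\newcommand{\C}{\mathbb{C}}\newcommand{\PP}{\mathbb{P}}\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cO}{\mathcal{O}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\Db}{{\Delta^\bot}}\newcommand{\tf}{\tilde{f}}\newcommand{\hF}{\widehat{F}}
\newcommand{\la}{\lambda}\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Coeff}{Coeff}
\DeclareMathOperator{\ord}{ord}

\title{The class of the transversal discriminant. A proof by suspension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\setcounter{tocdepth}{1}

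\begin{abstract}
Let a complete intersection $X$ be singular along a positive-dimensional locus $Z$, with generically ordinary transversal type. This type degenerates along a Cartier divisor $\Db\subset Z$, whose class in $\Pic(Z)$ was found by Kazarian, Kerner and N\'emethi.

We give a short proof of their formula, in full generality and without intersection theory. It rests on one identity for the classical discriminant of a system of forms: if $z$ is a new variable and $p=\deg F_1$, then, up to a constant factor,
\[
D(F_1+z^p,F_2,\dots,F_r)=D(F_1,\dots,F_r)^{p-1}\,D(F_2,\dots,F_r)^p .
\]
The coefficients of the formula follow by induction on the number of variables.
\end{abstract}
\maketitle\tableofcontents

\section{Introduction}

\subsection{The setup}
The ground field $\Bbbk$ is algebraically closed of characteristic zero. Spaces are algebraic; over $\C$ they may also be analytic. We consider a reduced space $X$ of codimension $r$ in a smooth space $M$, and a positive-dimensional connected component $Z$ of its reduced singular locus. Write $k$ for the codimension of $Z$ in $M$. Slicing $X$ transversally to $Z$ gives a family of singularities parametrized by $Z$, and the question is how often this family must degenerate.

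\subsection{The assumptions and the discriminant}\label{Sec.Assumptions}
The hypotheses are those of \cite{KN} and \cite{KKN}.
\begin{enumerate}[i.]
\item $Z$ is a locally complete intersection. Thus $\bigoplus_p I_Z^p/I_Z^{p+1}=\Sym\cN_{Z/M}^\vee$, and local generators $g_1,\dots,g_k$ of $I_Z$ identify this algebra with $\cO_Z[x_1,\dots,x_k]$.
\item $X$ is a \emph{strictly complete intersection} over $Z$. That is, near each point of $Z$ the ideal $I_X$ has a \emph{good basis}: generators $f_1,\dots,f_r$ whose leading forms $\tf_j\in\cO_Z[x_1,\dots,x_k]$, of degrees $p_j$, are a regular sequence defining the normal cone of $Z$ in $X$.
\item The transversal type is \emph{generically ordinary}. That is, over a general point of each component of $Z$, the projectivized tangent cone of a transversal slice, $\{\tf_1=\dots=\tf_r=0\}\subset\PP^{k-1}$, is smooth of codimension $r$.
\end{enumerate}
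Here $r\le k$. Moreover some $p_j\ge2$, since otherwise $X$ would be smooth at a general point of $Z$.

Let $W$ be the vector space of tuples $F=(F_1,\dots,F_r)$ of forms of degrees $p_1,\dots,p_r$ in $x_1,\dots,x_k$. Let $\Delta\subset W$ consist of the tuples having a common zero $x\ne0$ at which $dF_1,\dots,dF_r$ are linearly dependent. This is an irreducible hypersurface (a fact reproved below), and its reduced equation $D$ is the \emph{classical discriminant}. The \emph{discriminant of the transversal type} is the subscheme $\Db\subset Z$ with local equation
\[
D(\tf_1,\dots,\tf_r)=0 .
\]
It is an effective Cartier divisor, by iii and the reducedness of $Z$.

\subsection{The class of $\Db$}
Suppose $X=X_1\cap\dots\cap X_r$ for hypersurfaces $X_j\subset M$ whose local equations form a good basis, so that $p_j$ is the generic multiplicity of $X_j$ along $Z$. Let $[X_j]\in\Pic(Z)$ be the class of $\cO_M(X_j)|_Z$. Put
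\[
e_j=p_j-1,\qquad P=p_1\cdots p_r,\qquad \sum_N\cS_N\,t^N=\prod_{i=1}^r\frac1{1-e_it}.
\]
So $\cS_N=\cS_N(e_1,\dots,e_r)$ is the complete symmetric polynomial, and $\cS_N=0$ for $N<0$.

\begin{Theorem}[{\cite[Theorem 1.1]{KKN}}]\label{Thm.Main}
With the hypotheses of \S\ref{Sec.Assumptions}, one has in $\Pic(Z)$:
\begin{align}
[\Db]&=P\Bigg(\sum_{j=1}^r\frac{[X_j]}{p_j}\sum_{l=0}^{k-r}e_j^l\,\cS_{k-r-l}-[\det\cN_{Z/M}]\,\cS_{k-r}\Bigg)\label{Eq.A}\\
&=\Coeff_{t^{k-r}}\Bigg[(1-t)^k\Big(\sum_{j=1}^r\frac{[X_j]/p_j}{1-p_jt}-\frac{[\det\cN_{Z/M}]}{1-t}\Big)\prod_{i=1}^r\frac{p_i}{1-p_it}\Bigg]\label{Eq.B}\\
&=P\sum_{i=1}^r\frac1{\prod_{l\ne i}(p_i-p_l)}\Bigg(\sum_{j=1}^r\frac{[X_j]}{p_j}\cdot\frac{e_j^k-e_i^k}{p_j-p_i}-[\det\cN_{Z/M}]\,e_i^{k-1}\Bigg).\label{Eq.C}
\end{align}
\end{Theorem}

\begin{Remarks}\leavevmode
\begin{enumerate}[i.]
\item In \eqref{Eq.C} the quotient for $i=j$ means $ke_j^{k-1}$. The total coefficient of each class is an integer polynomial in $p_1,\dots,p_r$, and is to be evaluated as such. The equality holds including torsion, and $Z$ may be singular, reducible or non-compact.
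\item That the equations of the $X_j$ form a good basis is implicit in \cite{KKN}, where $\Db$ is computed from their leading forms. Some such convention is necessary: if $X_1,X_2$ are linearly equivalent and $p_1<p_2$, then replacing $f_2$ by $f_1+f_2$ changes $p_2$ but not $X$.
\item The extension to locally complete intersections $X\subset M$ has the same proof, see \S\ref{Sec.lci}.
\end{enumerate}
\end{Remarks}

\subsection{The plan of the proof}
Call $\hF=(F_1+z^{p_1},F_2,\dots,F_r)$ the \emph{suspension} of $F$. The argument has three steps.
\begin{enumerate}[i.]
\item The singular points of $\hF$ come from those of $F$ and those of $(F_2,\dots,F_r)$. Adding up their Milnor numbers factorizes $D(\hF)$, see \S\ref{Sec.Suspension}.
\item The two sides of this factorization have the same degrees of homogeneity. This is a recursion in $k$, whose solutions are the coefficients of \eqref{Eq.A}, see \S\ref{Sec.Degrees}.
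\item These degrees are the exponents in the transition functions of $\cO_Z(\Db)$, see \S\ref{Sec.Gluing}.
\end{enumerate}
The tools are a dimension count, the theorems of Sard and Rouch\'e, and the first properties of the Milnor number. We need no characteristic classes, degeneracy loci or resultants, and not even B\'ezout's theorem.

\subsection{History}
\begin{enumerate}[i.]
\item The divisor $\Db$ is constructed in \cite{KN}. For hypersurfaces of transversal type $A_1$ along a curve, its degree had been computed in \cite{dJdJ}. The proof in \cite{KKN} treats the smooth case by the Thom--Porteous formula and a Gysin pushforward, extracts the degrees of $D$ from test families, and then glues. Our step iii is their gluing step, and the substitution in \S\ref{Sec.Combinatorics}.ii is also theirs. Our steps i and ii replace the rest.
\item For $r=1$ the degree of $D$ is due to Boole. For general $r$ the degrees were obtained by Benoist \cite{Be}, from the toric theory of \cite{GKZ}, and by Nie \cite[\S3]{Nie}, from transversality results and the degree formula for determinantal varieties. See \cite{DL} for an approach through equivariant intersection theory. None of these results is used here.
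\item The passage from a system to a hypersurface in \S\ref{Sec.Cayley} is the Cayley trick, see \cite{GKZ}, \cite{Be}. Lemma \ref{Lem.Order} is a version of the known formula for the multiplicity of a dual variety, \cite{Di}, \cite{Ne}, \cite{Pa}; we include its proof.
\item Special cases of the factorization have been derived, with explicit constants, by the calculus of resultants: $r=1$ in \cite[\S4]{BJ}, and $(k,r)=(3,2)$ in \cite[\S3.4]{BN}. We know of no earlier source for the general identity, or for its use in determining the degrees.
\end{enumerate}

\section{Preparations}

\subsection{The polynomials $\cS_N$}\label{Sec.Combinatorics}
Here the $e_i=p_i-1$ are indeterminates. Part i is used in the induction, while parts ii and iii show that the three expressions in the theorem agree.
\begin{enumerate}[i.]
\item Multiplying the generating function by $1-e_1t$ gives
\[
\cS_N(e_1,\dots,e_r)=e_1\cS_{N-1}(e_1,\dots,e_r)+\cS_N(e_2,\dots,e_r).
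\]
\item From $1-p_it=(1-t)\big(1-e_i\frac t{1-t}\big)$ we get
\[
\frac{(1-t)^{N+r-1}}{\prod_i(1-p_it)}=\sum_{m\ge0}\cS_m\,t^m(1-t)^{N-1-m}.
\]
Only $m=N$ contributes to the coefficient of $t^N$, which is therefore $\cS_N$. Take $N=k-r$, and apply this to the lists $(e_1,\dots,e_r)$ and $(e_1,\dots,e_r,e_j)$. As $\cS_N(e_1,\dots,e_r,e_j)=\sum_le_j^l\cS_{N-l}$, the expressions \eqref{Eq.A} and \eqref{Eq.B} coincide.
\item The partial fraction expansion of $t^{r-1}/\prod_i(1-e_it)$ gives
\[
\cS_{m-r}=\sum_i\frac{e_i^{m-1}}{\prod_{l\ne i}(p_i-p_l)}\qquad(m\ge1).
\]
Substituting this into $\cS_{k-r}$ and into $\sum_{m=1}^ke_j^{k-m}\cS_{m-r}$ turns \eqref{Eq.A} into \eqref{Eq.C}.
\end{enumerate}

\subsection{Two facts about the classical discriminant}
Until \S\ref{Sec.Gluing} we work over $\C$, and $k,r,p_1,\dots,p_r$ are arbitrary positive integers. If $\Delta$ is not a hypersurface, we put $D=1$.

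\subsubsection{The Cayley trick}\label{Sec.Cayley}
Let $Y$ be the space of pairs $(x,\la)\in(\C^k\setminus0)\times(\C^r\setminus0)$ modulo $(x,\la_j)\sim(ax,ba^{-p_j}\la_j)$, where $a,b\in\C^*$. It is a $\PP^{r-1}$-bundle over $\PP^{k-1}$, of dimension $n=k+r-2$. The expressions
\[
\Phi_F=\la_1F_1(x)+\dots+\la_rF_r(x),\qquad F\in W,
\]
are sections of a line bundle on $Y$. The normalization $x_i=\la_j=1$ identifies the chart $\{\la_jx_i^{p_j}\ne0\}$ with $\C^n$, and every affine-linear function on this chart is some $\Phi_F$. Hence:
\begin{equation}\label{Eq.Star}
\text{the sections $\Phi_F$ separate points and realize every $1$-jet at every point.}\tag{$*$}
\end{equation}
Let $\Sing(F)\subset Y$ be the set where $\Phi_F$ and $d\Phi_F$ vanish. Its equations are
\begin{equation}\label{Eq.Sing}
F_1(x)=\dots=F_r(x)=0,\qquad \sum_j\la_j\,dF_j(x)=0 .
\end{equation}
Thus $F\in\Delta$ if and only if $\Sing(F)\ne\varnothing$.

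\begin{Lemma}\label{Lem.Dimension}
$\Delta$ is an irreducible proper subvariety of $W$. For $F$ outside a subvariety of codimension $\ge2$ in $W$, the set $\Sing(F)$ is finite and disjoint from $\{\la_1=0\}$.
\end{Lemma}
\begin{proof}
By \eqref{Eq.Star}, the pairs $(F,u)$ with $u\in\Sing(F)$ form a vector bundle over $Y$ of rank $\dim W-n-1$. Its total space is irreducible of dimension $\dim W-1$, and maps properly onto $\Delta$. So the locus of infinite fibres has dimension at most $\dim W-2$. The same bound holds for the part of the bundle over $\{\la_1=0\}$.
\end{proof}

\subsubsection{The order of vanishing of $D$}
We recall the basic properties of the Milnor number, see \cite{Mi}, \cite[\S I.2]{GLS}. An isolated solution of $\vp=d\vp=0$ is an isolated critical point of the holomorphic function $\vp$. The dimension $\mu$ of its Milnor algebra $\cO/(\partial_1\vp,\dots,\partial_n\vp)$ is unchanged by coordinate changes and by multiplying $\vp$ by a unit. A small perturbation of $\vp$ with non-degenerate critical points has exactly $\mu$ of them nearby.

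When $\Sing(F)$ is finite, let $\mu(F)$ be the sum of the Milnor numbers of $\Phi_F$ at its points.

\begin{Lemma}\label{Lem.Order}
Let $F,G\in W$. If $\Sing(F)$ is finite and $\Phi_G$ has no zeros on it, then
$\ord_{t=0}D(F-tG)=\mu(F)$.
\end{Lemma}
\begin{proof}
We may assume $F\in\Delta$. For $H\in W$ put $\vp_H=\Phi_H/\Phi_G$. Let $B$ be a union of small closed balls around the points of $\Sing(F)$, containing no zero of $\Phi_G$ and no other critical point of $\vp_F$. As $Y$ is compact, $\Sing(H-tG)\subset B$ for $H$ near $F$ and $|t|\le\epsilon$, with $\epsilon$ small. For these $H$ and $t$,
\[
H-tG\in\Delta\iff t\text{ is a critical value of }\vp_H|_B .
\]
In particular $D(F-tG)\ne0$ for $0<|t|\le\epsilon$. We count the values $t$ on each side, for a suitable $H$ very close to $F$.

Since $D$ is reduced, a general line in the direction $G$ meets $\Delta$ only in simple roots of $D$. (If $\Delta$ is not a hypersurface, the line misses it.) So, by Rouch\'e's theorem, for $H$ outside a proper subvariety the left side gives $\ord_{t=0}D(F-tG)$ values.

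By \eqref{Eq.Star} and Sard's theorem, for almost all $H$ the critical points $u_a$ of $\vp_H|_B$ are non-degenerate. There are then $\mu(F)$ of them, and locally they depend holomorphically on $H$. The critical value $\vp_H(u_a)$ is close to $0$ and, as a function of $H$, has differential $K\mapsto\vp_K(u_a)$. By \eqref{Eq.Star} these differentials are pairwise distinct. After a general small change of $H$, the critical values are therefore distinct, and the right side gives $\mu(F)$ values.
\end{proof}

\section{The proof of Theorem \ref{Thm.Main}}

\subsection{The discriminant of a suspension}\label{Sec.Suspension}
Write $p=p_1$ and $F'=(F_2,\dots,F_r)$. Thus $F$ and $F'$ are tuples in $k$ variables, and $\hF=(F_1+z^p,F')$ is a tuple in $k+1$ variables. We denote all three discriminants by $D$. The empty tuple has $\Sing=\varnothing$, $\mu=0$ and $D=1$.

\begin{Proposition}\label{Prop.Suspension}
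There is a constant $c\ne0$ such that, for all $F\in W$,
\begin{equation}\label{Eq.Suspension}
D(\hF)=c\cdot D(F)^{p-1}\,D(F')^p .
\end{equation}
\end{Proposition}
\begin{proof}
It suffices to show that both sides vanish to the same finite order at every $F$ outside a subvariety of codimension $\ge2$. By Lemma \ref{Lem.Dimension} we may thus assume that $\Sing(F)$ and $\Sing(F')$ are finite, and that $\la_1\ne0$ on $\Sing(F)$. We have
\[
\Phi_{\hF}=\Phi_F+\la_1z^p=\Phi_{F'}+\la_1(F_1+z^p).
\]
A point $(x,z,\la)\in\Sing(\hF)$ satisfies $F_1(x)+z^p=0$. Hence $x\ne0$, and we normalize some $x_i$ to $1$. There are two kinds of such points.
\begin{enumerate}[i.]
\item \emph{Points with $\la_1\ne0$.} In the chart $\la_1=1$ the function is $\Phi_F+z^p$. For $p=1$ it has no critical points. For $p>1$ we get the points of $\Sing(F)$, with $z=0$, and each Milnor algebra is tensored with $\C[z]/(z^{p-1})$. The total contribution to $\mu(\hF)$ is $(p-1)\mu(F)$.
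\item \emph{Points with $\la_1=0$.} By \eqref{Eq.Sing} they are given by $(x,\la_2,\dots,\la_r)\in\Sing(F')$ and $z^p=-F_1(x)$. Here $F_1(x)\ne0$, since otherwise $(x,\la)$ would be a point of $\Sing(F)$ with $\la_1=0$. So there are $p$ points over each point of $\Sing(F')$, and at each of them $y=F_1+z^p$ can replace $z$ as a local coordinate. The function becomes $\Phi_{F'}+\la_1y$, which has the same Milnor algebra as $\Phi_{F'}$. The total contribution is $p\,\mu(F')$.
\end{enumerate}
Therefore
\[
\mu(\hF)=(p-1)\,\mu(F)+p\,\mu(F').
\]
Take a general $G\in W$, and regard it also as a tuple in $x,z$. Then $\widehat{F-tG}=\hF-tG$, and $\Phi_G$ has no zeros on $\Sing(\hF)$, because $x\ne0$ there. Lemma \ref{Lem.Order}, applied to $\hF$, $F$ and $F'$, shows that both sides of \eqref{Eq.Suspension} vanish to order $\mu(\hF)$ along the general line $F-tG$ through $F$.
\end{proof}

\subsection{The degrees of the classical discriminant}\label{Sec.Degrees}
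The group $(\C^*)^r\times GL_k$ preserves $\Delta$, so it multiplies $D$ by a character:
\begin{equation}\label{Eq.Character}
D(c_1F_1\circ A,\dots,c_rF_r\circ A)=c_1^{d_1}\cdots c_r^{d_r}\,(\det A)^w\,D(F).
\end{equation}

\begin{Corollary}\label{Cor.Degrees}
$w=P\,\cS_{k-r}$ \ and \ $p_jd_j=P\sum_{l\ge0}e_j^l\,\cS_{k-r-l}$.
\end{Corollary}
\begin{proof}
We use induction on $k$; by symmetry it is enough to treat $j=1$. For the empty tuple both sides of the first formula vanish. For $k=1$ we have $F_j=a_jx^{p_j}$ and $\Delta=\{0\}$. So $D=a_1$ if $r=1$, and $D=1$ if $r>1$, in agreement with both formulas.

Let $\widehat w,\widehat d_1$ be the exponents for tuples in $k+1$ variables, and $w'$ the exponent for $F'$. A linear change of $x_1,\dots,x_k$ in \eqref{Eq.Suspension} gives
\[
\widehat w=e_1w+p_1w'.
\]
By \S\ref{Sec.Combinatorics}.i this equals $P\,\cS_{k+1-r}$. Next replace $F_1$ by $s^pF_1$ in \eqref{Eq.Suspension}. Since $s^pF_1+z^p=s^p\big(F_1+(z/s)^p\big)$, the left side is multiplied by $s^{p\widehat d_1-\widehat w}$. The right side is multiplied by $s^{(p-1)pd_1}$. Thus
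\[
p_1\widehat d_1=\widehat w+e_1\cdot p_1d_1=P\sum_{l\ge0}e_1^l\,\cS_{k+1-r-l}.\qedhere
\]
\end{proof}
If $r\le k$ and some $p_j\ge2$, then $w>0$. So $\Delta$ is indeed a hypersurface in this case.

\subsection{The line bundle $\cO_Z(\Db)$}\label{Sec.Gluing}
\begin{proof}[Proof of Theorem \ref{Thm.Main}]
The variety $\Delta$ is the projection of a subscheme of $W\times\PP^{k-1}$ defined over $\Q$. Hence $D$ can be taken with rational coefficients, and the same polynomial serves for every $\Bbbk$. The polynomial identity \eqref{Eq.Character} then holds over any $\Q$-algebra, in particular over $\cO_Z$.

Cover $Z$ by open subsets of $M$ carrying equations $f_j^\alpha$ of $X_j$ and generators $g^\alpha=(g^\alpha_1,\dots,g^\alpha_k)$ of $I_Z$. On an overlap, $f_j^\alpha=c_jf_j^\beta$ and $g^\alpha\equiv Ag^\beta$ modulo $I_Z^2$. On $Z$, the $c_j$ and $A$ are the transition functions of $\cO_M(X_j)|_Z$ and of $\cN_{Z/M}$. The leading forms satisfy $\tf_j^\alpha=c_j\,\tf_j^\beta\circ A^{-1}$, so by \eqref{Eq.Character}
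\[
D(\tf^\alpha)=c_1^{d_1}\cdots c_r^{d_r}\,(\det A)^{-w}\,D(\tf^\beta).
\]
As the $D(\tf^\alpha)$ are the local equations of $\Db$, this says that
\[
[\Db]=\sum_jd_j[X_j]-w\,[\det\cN_{Z/M}]\in\Pic(Z).
\]
Corollary \ref{Cor.Degrees} now gives \eqref{Eq.A}, and \S\ref{Sec.Combinatorics} gives \eqref{Eq.B} and \eqref{Eq.C}.
\end{proof}

\subsection{When $X$ has no global equations}\label{Sec.lci}
Assume only the hypotheses of \S\ref{Sec.Assumptions}. Let $J\subset R=\Sym\cN_{Z/M}^\vee$ be the ideal of the normal cone. The relations among the $\tf_j$ are generated by the Koszul ones, so the graded sheaf $J/R_{>0}J$ is locally free with basis $\tf_1,\dots,\tf_r$. Let $E_q$ be the dual of its part of degree $q$.

The leading forms of two good bases differ by a matrix whose $(j,i)$ entry is a form of degree $p_j-p_i$. With the $p_j$ ordered, it is block triangular, and its diagonal blocks $C_q$ are the transition matrices of the $E_q$. The group of invertible matrices of this shape preserves $\Delta$, so it multiplies $D$ by a character. This character is trivial on the unipotent part. By \eqref{Eq.Character} it is therefore $\prod_q(\det C_q)^{d(q)}$, where $d(q)=d_j$ for $p_j=q$. As in \S\ref{Sec.Gluing}, we obtain
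\[
[\Db]=\sum_qd(q)\,[\det E_q]-w\,[\det\cN_{Z/M}].
\]
This is the extension in \cite[\S3.4]{KKN}, with the $E_q$ in the role of the quotients of the filtration used there.

\section{Examples}
\begin{enumerate}[i.]
\item For $r=1$, Corollary \ref{Cor.Degrees} gives $w=p(p-1)^{k-1}$ and Boole's degree $d_1=k(p-1)^{k-1}$. For a cubic surface in $\PP^3$ with a generically ordinary double line, we get $\deg\Db=2\cdot3-2\cdot2=2$, the classical number of pinch points.
\item For two quadrics, with symmetric matrices $Q_1,Q_2$, one can check \eqref{Eq.Suspension} directly. Here $D$ is the discriminant of the binary form $\det(sQ_1+tQ_2)$. Suspension multiplies this form by $s$, and hence multiplies its discriminant by $(\det Q_2)^2$.
\end{enumerate}

\end{document}
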